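\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Liouville theorem with critical divergence free drifts]{Liouville theorem and continuity for parabolic equations with critical divergence free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

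\begin{abstract}
We study the equation $\partial_t u-\Delta u+\boldsymbol b\cdot\nabla u=0$ with $\operatorname{div}\boldsymbol b=0$.
We prove that $\mathrm{BMO}^{-1}$ is the largest critical space of drifts for which the Liouville theorem holds: a critical space that contains one divergence free field outside $\mathrm{BMO}^{-1}$ contains smooth divergence free drifts of arbitrarily small norm with nonconstant bounded entire solutions.
In the Besov spaces $\dot B^{-1}_{\infty,q}$, $q>2$, we construct such drifts that are also bounded, as well as small drifts with discontinuous solutions.
These examples are stationary in dimension $n\ge3$ and time dependent in dimension two.
For bounded stationary drifts in the plane, the Liouville theorem holds in all of $\dot B^{-1}_{\infty,\infty}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the operator
\begin{equation}\label{main_eq}
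Pu=\partial_t u-\Delta u+\vec b\cdot\nabla u,\qquad \Div\vec b=0,
\end{equation}
in $\bR^n$, $n\ge2$, together with the stationary equation
\begin{equation}\label{ell_eq}
-\Delta u+\vec b\cdot\nabla u=0.
\end{equation}
We say that $\vec b$ has the \emph{Liouville property} if every bounded solution of $Pu=0$ in $(-\infty,0)\times\bR^n$ is constant.
This is among the weakest conclusions of the De Giorgi--Nash--Moser theory.
It follows from a scale invariant H\"older estimate, from the Harnack inequality, and from two-sided Gaussian bounds for the fundamental solution.

The scaling of \eqref{main_eq} acts on drifts by $\vec b\mapsto\lambda\vec b(\lambda^2t,\lambda x)$.
By a \emph{critical space} we mean a Banach space $X$ of distributions on $\bR^n$ that contains $C_c^\infty(\bR^n)$ and has the following three properties.
\begin{enumerate}[({H}1)]
\item $\norm{\lambda f(\lambda\cdot+x_0)}_X=\norm{f}_X$ for all $f\in X$, $\lambda>0$, and $x_0\in\bR^n$.
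\item There are constants $C$ and $m_0$ such that for all $f\in X$ and $\eta\in C_c^\infty(B_1)$,
\[
\norm{\eta f}_X+\abs{\langle f,\eta\rangle}\le C\norm{\eta}_{C^{m_0}}\norm{f}_X.
\]
\item $\norm{k*f}_X\le\norm{k}_{L_1}\norm{f}_X$ for all $f\in X$ and all compactly supported $k\in L_1$.
\end{enumerate}
Vector fields are normed componentwise.
With suitable equivalent norms, the usual scale invariant Lebesgue, Lorentz, Morrey, Besov, and Triebel--Lizorkin spaces are critical.
The largest critical space is $\dot B^{-1}_{\infty,\infty}$.

We determine the critical spaces in which the Liouville property holds: they are exactly those whose divergence free elements all lie in $\BMO^{-1}$.
In every other critical space it fails, even for smooth drifts of arbitrarily small norm.
In $\dot B^{-1}_{\infty,q}$ with $q>2$, we show that it fails even for \emph{bounded} drifts, and that solutions can be discontinuous.
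Boundedness is the natural assumption in the study of ancient solutions of the Navier--Stokes equations \cite{KNSS}.

Let us review earlier work.
Without drift, the theory is due to De Giorgi \cite{DeGiorgi}, Nash \cite{Nash}, Moser \cite{Moser}, and Aronson \cite{Aronson68}.
Osada \cite{Osada} extended it to divergence free drifts that are derivatives of bounded functions.
Seregin, Silvestre, \v{S}ver\'ak, and Zlato\v{s} \cite{SSSZ} proved the Harnack inequality and the Liouville theorem for $\vec b\in L_\infty(\BMO^{-1})$, and Friedlander and Vicol \cite{FV} independently proved H\"older continuity in this class.
Gaussian bounds were obtained by Qian and Xi \cite{QX} and, for systems with a local boundedness property, by Dong and Kim \cite{DK18}.
See \cite{NU12} for Morrey classes.

Kim and Xu \cite{KX} proved a global Gaussian upper bound for Green's functions of operators whose lower order coefficients lie in critical mixed norm spaces and satisfy sign conditions.
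At the endpoint $L_\infty(L_n)$, their estimates again depend on the drift only through a $\BMO^{-1}$ norm.
Our starting point was the question of whether this space marks the limit of the theory or only of its methods.
Maz'ya and Verbitsky \cite{MV} showed that $\BMO^{-1}$ is necessary for boundedness of the associated bilinear form, but this does not decide how solutions behave.

The counterexamples known to us use supercritical drifts.
In \cite{SSSZ} the Liouville theorem is disproved for a bounded planar drift whose stream function is $O(\log\abs x\log\log\abs x)$, and this is presented as evidence that the scaling cannot be broken.
By Theorem~\ref{thm_plane} below, that drift lies in no critical space.
Discontinuous solutions for supercritical drifts are constructed in \cite{SSSZ,SVZ,Wu}, and unbounded ones in \cite{AD}.

Our constructions rest on a classical fact: an oscillating incompressible flow increases the effective diffusivity \cite{AM,FP}.
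The contributions of different scales add up in $\ell^2$, so a drift that is small at each scale can imitate a very degenerate symmetric equation.
Accumulation over many scales is also the mechanism in \cite{ABK,AV,BSW}, where it yields superdiffusion or anomalous dissipation.
Two further ideas are borrowed.
Guerra \cite{Guerra} discovered that for symmetric equations in dimension $n\ge3$ the H\"older exponent can be exponentially small in the ellipticity constant, and used this to disprove De Giorgi's continuity conjecture.
Our effective equation in three dimensions is an instance of that phenomenon.
In two dimensions we use the picture of two colliding regions from \cite{SVZ}, but the regions are carried by anisotropic diffusion instead of a large drift.

Section~\ref{preliminary} contains notation and two lemmas, and section~\ref{sec_main} states the results.
They are proved in sections~\ref{sec_general}--\ref{sec_plane}.
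The proof of Lemma~\ref{lem_shear}, on which the explicit examples depend, is given in section~\ref{sec_shear}.

\section{Preliminaries}\label{preliminary}

\subsection{Notation and function spaces}
We write $B_r$ for the ball of radius $r$ centered at the origin, and $(a\otimes b)\xi=a\,(b\cdot\xi)$.
For a matrix field $K$ we set $(\Div K)_i=D_jK_{ij}$.
If $K$ is skew symmetric, then $\vec b=\Div K$ is divergence free and
\[
Pu=\partial_tu-\Div((I+K)\nabla u).
\]
A divergence free field belongs to $\BMO^{-1}$ if and only if it equals $\Div K$ for a skew symmetric $K\in\BMO$; see \cite{KT01,MV}.

Let $\Delta_j$ be the Littlewood--Paley projection to frequencies $2^{j-1}\le\abs\xi\le2^{j+1}$.
The space $\dot B^{-1}_{\infty,q}$ consists of the tempered distributions $f=\sum_{j\in\mathbb Z}\Delta_jf$ for which the $\ell^q$ norm of $(2^{-j}\norm{\Delta_jf}_{L_\infty})_j$ is finite.
An equivalent norm is the $L_q(dt/t)$ norm of $t^{1/2}\norm{e^{t\Delta}f}_{L_\infty}$; see \cite{BCD}.
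The latter is unchanged by scaling and by adding variables on which $f$ does not depend.
We recall that $\dot B^{-1}_{\infty,2}\subset\BMO^{-1}\subset\dot B^{-1}_{\infty,\infty}$.

\subsection{A maximum estimate independent of the drift}
The next lemma is a standard application of the method of De Giorgi and Stampacchia.

\begin{lemma}\label{lem_max}
Let $\vec b$ be bounded and divergence free, let $f$ and $F$ be bounded, and put $\delta=r^2\norm f_{L_\infty}+r\norm F_{L_\infty}$.
The following hold with an absolute constant $C$.
\begin{enumerate}[(a)]
\item Let $\Omega\subset\bR^3$ be bounded and open, and let $f$, $F$ vanish outside $B_r$.
The solution $v\in\mathring W^1_2(\Omega)$ of $-\Delta v+\vec b\cdot\nabla v=f+\Div F$ satisfies $\norm v_{L_\infty}+r^{-1/2}\norm{\nabla v}_{L_2}\le C\delta$.
\item Let $f$, $F$ vanish outside $J\times B_r$, where $J$ is an interval of length at most $r^2$.
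The energy solution of $Pv=f+\Div F$ in $(T,T')\times\bR^2$ with $v(T,\cdot)=0$ satisfies $\norm v_{L_\infty}\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r=\delta=1$.
Let $E=B_1$ in (a) and $E=J\times B_1$ in (b).
For $h\ge0$ put $v_h=(v-h)_+$ and $\mu(h)=\abs{E\cap\{v>h\}}$.
Let $[v_h]=\norm{\nabla v_h}_{L_2}$ in (a), and add $\sup_t\norm{v_h(t)}_{L_2}$ to this in (b).
Then $\norm{v_h}_{L_\gamma}\le C[v_h]$, with $\gamma=6$ in (a) and $\gamma=4$ in (b); see \cite{LSU}.

When the equation is tested with $v_h$, the drift term vanishes, and we get $[v_h]^2\le C[v_h]\,\mu(h)^{1/2}$.
Hence $(h'-h)\mu(h')^{1/\gamma}\le C\mu(h)^{1/2}$ for $h'>h$.
Since $\gamma>2$, Stampacchia's iteration lemma \cite[Lemme 4.1]{Sta} gives $\mu(h_0)=0$ for some $h_0\le C$, and then $[v_{h_0}]=0$.
The same applies to $-v$.
The case $h=0$ gives the gradient bound.
\end{proof}

\subsection{Shear layers}\label{sec_layers}
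We treat two settings at once.
In the \emph{stationary} setting nothing depends on $t$, and $R=\abs x>0$.
In the \emph{evolutionary} setting $t<0$, and $R=\sqrt{-t}$.
In both we put
\[
s=\abs{\log R},\qquad N=s/\log s,
\]
and fix a large integer $s_0$.
The region $\{s\ge s_0\}$ has a \emph{far part}, where $R\ge e^{s_0}$, and a \emph{near part}, where $R\le e^{-s_0}$.
A smooth function $\phi$ is called \emph{tame} on a subset of this region if for all $i,k\ge0$ there is a constant $C$, independent of $s_0$, such that on that subset
\[
R^{2i+k}\abs{\partial_t^i\nabla^k\phi}\le C(\log s)^C.
\]

Fix a nonnegative, nonzero $\omega\in C_c^\infty((1,2))$, and for integers $j$ set
\[
\alpha_j=\sqrt2\,\omega(j/N)\Big(\sum\nolimits_i\omega(i/N)^2\Big)^{-1/2}.
\]
Then $\sum_j\alpha_j^2=2$, we have $\alpha_j=0$ unless $N<j<2N$, and the functions $N^{1/2}\alpha_j$ are tame uniformly in $j$.

\begin{lemma}\label{lem_shear}
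Let $n\ge2$, let $\bar u$ be smooth, and let $W$ be a smooth vector field that vanishes outside $\{s\ge s_0,\ \abs x\le5R\log s\}$.
Let $\Theta$ be a smooth function near $\supp W$, possibly defined modulo $2\pi$, with $W\cdot\nabla\Theta=0$.
Assume that $W$, $R\nabla\bar u$, $R\nabla\Theta$, $R^2\partial_t\Theta$, and $(R\abs{\nabla\Theta})^{-1}$ are tame on $\supp W$.
With $\nu=\nabla\Theta/\abs{\nabla\Theta}$, define
\begin{gather*}
K=\sum_j\alpha_j\cos(2^j\Theta)\,(W\otimes\nu-\nu\otimes W),\qquad \vec b=\Div K,\\
w=\bar u+\frac{W\cdot\nabla\bar u}{\abs{\nabla\Theta}}\sum_j2^{-j}\alpha_j\sin(2^j\Theta),\qquad
\bar P=\partial_t-\Div((I+W\otimes W)\nabla\,\cdot\,).
\end{gather*}
Then the following hold, with constants independent of $s_0$.
\begin{enumerate}[(a)]
\item $Pw=\bar P\bar u+f+\Div F$, where $w-\bar u$, $f$, and $F$ are smooth, vanish outside $\supp W\cap\supp\nabla\bar u$, and satisfy
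\[
\abs{w-\bar u}+R^2\abs f+R\abs F\le Cs^{-3},\qquad R\abs{\nabla(w-\bar u)}\le Cs.
\]
\item $\abs K\le Cs$, and for all $i,k\ge0$ we have $R^{1+2i+k}\abs{\partial_t^i\nabla^k\vec b}\le e^{o(s)}$ as $s\to\infty$.
\item For $2<q\le\infty$ we have $\sup_t\norm{\vec b(t,\cdot)}_{\dot B^{-1}_{\infty,q}}\le C_q\,s_0^{1/q-1/2}(\log s_0)^C$.
\end{enumerate}
\end{lemma}

Thus $P$ acts on $w$ almost as the symmetric operator $\bar P$ acts on $\bar u$.
The drift is small in the Besov norm, although $W$ may be unbounded.

\section{Main results}\label{sec_main}

\begin{theorem}\label{thm_general}
Let $X$ be a critical space on $\bR^n$, $n\ge2$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every divergence free vector field in $X$ belongs to $\BMO^{-1}$.
\item Every smooth divergence free $\vec b\in X$ has the Liouville property.
\item There is $\varepsilon>0$ such that for every smooth divergence free $\vec b$ with $\norm{\vec b}_X<\varepsilon$, all bounded solutions of \eqref{ell_eq} in $\bR^n$ are constant.
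\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is \cite[Theorem 1.2]{SSSZ}, which asserts the Liouville property whenever $\vec b=\Div K$ with $K$ skew symmetric and in $L_\infty(\BMO)$.
The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is new.
Our proof of it gives no control of $\vec b$ at infinity.
In the Besov scale we obtain much more precise examples.

\begin{theorem}\label{thm_besov}
Let $q_0>2$ and $\varepsilon>0$.
In each of the following statements, $\vec b$ is divergence free, is bounded in $\dot B^{-1}_{\infty,q}$ uniformly in time for every $q>2$, and has norm less than $\varepsilon$ for $q=q_0$.
\begin{enumerate}[(a)]
\item There is $\vec b\in C^\infty(\bR^3)$, with $\abs{\nabla^k\vec b(x)}\le\abs x^{-1-k+o(1)}$ as $\abs x\to\infty$ for every $k\ge0$, such that \eqref{ell_eq} has a nonconstant bounded solution in $\bR^3$.
\item There is $\vec b\in C^\infty(\bR^3\setminus\{0\})$, belonging to $L_p(\bR^3)$ for all $1\le p<3$, such that \eqref{ell_eq} has a bounded weak solution in $W^1_2(B_1)$ that is smooth away from the origin and has no limit at the origin.
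\item There is $\vec b\in C^\infty((-\infty,0)\times\bR^2)$, bounded with all its derivatives and with $\norm{\vec b(t,\cdot)}_{L_\infty}\le\abs t^{-1/2+o(1)}$ as $t\to-\infty$, that does not have the Liouville property.
\item There is $\vec b\in C^\infty([-1,0)\times\bR^2)$, with $\norm{\vec b(t,\cdot)}_{L_\infty}\le\abs t^{-1/2-o(1)}$ as $t\to0$, such that $Pu=0$ has a bounded smooth solution with $u(-1,\cdot)\in C_c^\infty(\bR^2)$ that has no limit at $(0,0)$.
\end{enumerate}
\end{theorem}

Adding variables turns these into examples in all higher dimensions.
The dependence on time in (c) cannot be removed.

\begin{theorem}\label{thm_plane}
Every smooth, bounded, time independent, divergence free $\vec b\in\dot B^{-1}_{\infty,\infty}(\bR^2)$ has the Liouville property.
\end{theorem}

\begin{corollary}
Let $n\ge2$ and $1\le q\le\infty$.
All smooth bounded divergence free drifts in $L_\infty(\dot B^{-1}_{\infty,q})$ have the Liouville property if and only if $q\le2$.
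All time independent ones have it if and only if $q\le2$ or $n=2$.
\end{corollary}

\begin{proof}
For $q\le2$ we have $\dot B^{-1}_{\infty,q}\subset\BMO^{-1}$, and \cite[Theorem 1.2]{SSSZ} applies.
The other cases follow from Theorem~\ref{thm_besov}(a), (c) and Theorem~\ref{thm_plane}.
\end{proof}

\begin{remark}
If $u$ is a nonconstant bounded solution of \eqref{ell_eq} in $\bR^n$, then $\osc_{B_{\delta r}}u/\osc_{B_r}u\to1$ as $r\to\infty$ for each $\delta\in(0,1)$.
By rescaling, if (a) of Theorem~\ref{thm_general} fails, then no bound on $\norm{\vec b}_X$, however small, yields an interior modulus of continuity for \eqref{ell_eq}.
Likewise, the fundamental solutions in Theorem~\ref{thm_besov}(a), (c) violate the two-sided Gaussian bounds, since those bounds imply the Liouville property \cite{FS86}.
\end{remark}

\section{Proof of Theorem \ref{thm_general}}\label{sec_general}

We assume that (a) fails and show that (c) fails.

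\subsection{Building blocks}

\begin{lemma}\label{lem_block}
There are $c>0$ and skew symmetric $\kappa_m\in C_c^\infty(B_3)$ with the following properties.
\begin{enumerate}[(a)]
\item $\norm{\Div\kappa_m}_X\to0$, and $\sup_m\norm{\kappa_m}_{L_p}<\infty$ for every $p<\infty$.
\item If a matrix field $g$ satisfies $\Div g=\Div\kappa_m$ in $B_2$, then $\norm g_{L_{3/2}(B_2)}\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta_r=r^{-n}\eta(\cdot/r)$ and $(\curl\vec b)_{ij}=D_jb_i-D_ib_j$.
By (H1) and (H2),
\begin{equation}\label{eq_avg}
\norm{\eta_r*f}_{L_\infty}\le C_\eta\,r^{-1}\norm f_X\qquad(\eta\in C_c^\infty,\ r>0).
\end{equation}
Fix a radial $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$.
Let $\mathcal E$ be the fundamental solution of $\Delta$.
By the mean value property, $\mathcal E*\phi_r=\mathcal E$ outside $B_r$.

Let $\vec b_0\in X$ be divergence free and not in $\BMO^{-1}$.
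The fields
\[
H^r=\big(\mathcal E*(\phi_r-\phi_{1/r})\big)*\curl\vec b_0,\qquad 0<r<1,
\]
are smooth, bounded, and skew symmetric.
Their divergences $(\phi_r-\phi_{1/r})*\vec b_0$ are bounded in $X$ by (H3), and converge to $\vec b_0$ in distributions as $r\to0$ by \eqref{eq_avg}.
Weak-$*$ compactness in $\BMO$ therefore forces $\norm{H^r}_{\BMO}\to\infty$.
After normalizing, translating, and dilating, we obtain smooth bounded skew symmetric fields $H=H_m$ such that, with $\vec b=\Div H$,
\[
\Delta H=\curl\vec b,\qquad\norm{\vec b}_X\to0,\qquad\norm H_{\BMO}=1,\qquad\inf_{H_0\text{ constant}}\norm{H-H_0}_{L_2(B_1)}\ge c.
\]

Split $H=H'+H''$ with $H''=\phi*H$.
Then $H'=E*\curl\vec b$, where $E=\mathcal E-\mathcal E*\phi$ is supported in $B_1$.
Since $\nabla E\in L_1$, (H3) gives $\norm{H'}_X\le C\norm{\vec b}_X$.
With $G=\mathcal E*(\phi-\phi_2)\in C_c^\infty$ we have $(\phi_r-\phi_{2r})*H=r^2G_r*\curl\vec b$.
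By \eqref{eq_avg}, the derivatives of order $k$ of this function are at most $C_kr^{-k}\norm{\vec b}_X$.
Summing over $r=1,2,4,\ldots$ and using that $H$ is bounded, we get
\begin{equation}\label{eq_far}
\norm{\nabla^kH''}_{L_\infty}\le C_k\norm{\vec b}_X\qquad(k\ge1).
\end{equation}

Fix $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$, and put $\kappa_m=\eta\,(H-H''(0))$.
The $L_p$ bounds follow from the John--Nirenberg inequality.
Moreover,
\[
\Div\kappa_m=\eta\vec b+H'\nabla\eta+(H''-H''(0))\nabla\eta.
\]
By (H1) and (H2), multiplication by a test function is bounded on $X$, and $\norm\psi_X\le C\norm\psi_{C^{m_0}}$ for $\psi\in C_c^\infty(B_3)$.
Together with \eqref{eq_far}, this proves (a).

For large $m$, \eqref{eq_far} gives $\norm{H'}_{L_2(B_1)}\ge c/2$.
The John--Nirenberg inequality bounds $\norm{H'}_{L_4(B_1)}$ from above, so H\"older's inequality bounds $\norm{H'}_{L_{3/2}(B_1)}$ from below.
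If $g$ is as in (b), then $\vec b=\Div g$ in $B_2$, and hence $H'=E*\curl\Div(g1_{B_2})$ in $B_1$.
Convolution with $\nabla^2E$ is bounded on $L_{3/2}$ by the Calder\'on--Zygmund theorem.
This proves (b).
\end{proof}

\subsection{Homogenization}
Given an open set $D\subset B_2$ and a constant symmetric matrix $S\ge I$, let $A_S=S$ in $D$ and $A_S=I$ outside $D$.
For a bounded elliptic matrix field $A$ and a Lipschitz function $g$, let $u[A,g]\in g+\mathring W^1_2(B_2)$ be the solution of $\Div(A\nabla u)=0$ in $B_2$.

\begin{lemma}\label{lem_hom}
There is $c>0$ such that for each constant symmetric $S\ge I$ one can find a constant symmetric $S'\ge S$ with $\tr S'\ge\tr S+c\abs S^{-2}$ and the following property.
For every open $D\subset B_2$ there are skew symmetric $K_m\in C_c^\infty(D)$ such that $\norm{\Div K_m}_X\to0$ and
\[
u[A_S+K+K_m,g]\rightharpoonup u[A_{S'}+K,g]\quad\text{weakly in }W^1_2(B_2)
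\]
for every skew symmetric $K\in C_c^\infty(\bR^n)$ and every Lipschitz $g$.
\end{lemma}

\begin{proof}
Put $\mathcal K_m(x)=\sum_{z\in\mathbb Z^n}(-1)^{z_1}\kappa_m(x-8z)$.
This field has period $16$ in each variable, and $\langle\cdot\rangle$ will denote the mean over a period cell.
For $\xi\in\bR^n$, let $\chi_\xi$ be the periodic solution with mean zero of
\[
\Div((S+\mathcal K_m)(\xi+\nabla\chi_\xi))=0,
\]
and define $\Sigma_m\xi=\langle(S+\mathcal K_m)(\xi+\nabla\chi_\xi)\rangle$.
Testing with $\chi_\xi$ gives
\begin{equation}\label{eq_cell}
\Sigma_m\xi\cdot\xi-S\xi\cdot\xi=\langle S\nabla\chi_\xi\cdot\nabla\chi_\xi\rangle=-\langle\mathcal K_m\xi\cdot\nabla\chi_\xi\rangle\le C\abs\xi^2.
\end{equation}
The translate $\chi^*_\xi=\chi_\xi(\cdot+8e_1)$ solves the same problem for the transposed matrix $S-\mathcal K_m$, with the same mean flux $\Sigma_m\xi$.
Therefore
\[
\Sigma_m\xi\cdot\xi'=\langle(S+\mathcal K_m)(\xi+\nabla\chi_\xi)\cdot(\xi'+\nabla\chi^*_{\xi'})\rangle=\xi\cdot\Sigma_m\xi',
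\]
and $\Sigma_m$ is symmetric.

In $B_2$ we have $(\Div\kappa_m)_j=\Div((S+\kappa_m)\nabla\chi_{e_j})$.
By Lemma~\ref{lem_block} and H\"older's inequality,
\[
c\le C\big(\abs S+\norm{\kappa_m}_{L_6}\big)\sum\nolimits_j\norm{\nabla\chi_{e_j}}_{L_2(B_2)}.
\]
Thus \eqref{eq_cell} gives $\tr\Sigma_m\ge\tr S+c\abs S^{-2}$.
We pass to a subsequence along which $\Sigma_m$ converges, and call the limit $S'$.

Choose $L_m\to\infty$ so slowly that $L_m^n\norm{\Div\kappa_m}_X\to0$.
Let $K_m$ be the sum of those terms $(-1)^{z_1}\kappa_m(L_mx-8z)$ for which the ball $\{\abs{L_mx-8z}\le3\}$ lies in $D$.
There are at most $CL_m^n$ terms, so $\norm{\Div K_m}_X\to0$ by (H1).
Also, $K_m$ is bounded in every $L_p$ with $p<\infty$, and on each compact subset of $D$ it equals $\mathcal K_m(L_mx)$ for large $m$.

It remains to prove the convergence, for which we use Tartar's oscillating test functions \cite{MT}.
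Put $u_m=u[A_S+K+K_m,g]$ and $\vec b=\Div K$.
The maximum principle bounds $u_m$ in $L_\infty$, and testing with $u_m-g$ bounds it in $W^1_2$.
Along a subsequence, $u_m\to u$ weakly in $W^1_2$ and strongly in each $L_p$, $p<\infty$.
The fluxes $J_m=(A_S+K_m)\nabla u_m$ converge weakly in each $L_q$, $q<2$, to some $J$.
We have
\begin{equation}\label{eq_flux}
\Div J_m=\vec b\cdot\nabla u_m,\qquad\Div J=\vec b\cdot\nabla u,
\end{equation}
and $J=\nabla u$ outside $D$.

Let $\psi_m=\xi\cdot x+L_m^{-1}\chi_\xi^*(L_mx)$ and $J_m^*=(S-\mathcal K_m(L_mx))\nabla\psi_m$.
By \eqref{eq_cell} and the Sobolev inequality, $\psi_m\to\xi\cdot x$ in $L_p(B_2)$ for some $p>2$.
The fields $J^*_m$ are divergence free, periodic with period tending to zero, and bounded in $L_{3/2}(B_2)$, so they converge weakly to $S'\xi$.
Take $\eta\in C_c^\infty(D)$.
For large $m$ we have $J_m\cdot\nabla\psi_m=J_m^*\cdot\nabla u_m$ on $\supp\eta$.
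We test the equation for $J_m$ with $\eta\psi_m$ and the equation for $J_m^*$ with $\eta u_m$, subtract, and let $m\to\infty$:
\[
\int(\xi\cdot x)\,J\cdot\nabla\eta-\int u\,S'\xi\cdot\nabla\eta=-\int(\vec b\cdot\nabla u)\,(\xi\cdot x)\,\eta.
\]
Comparison with the second equation in \eqref{eq_flux}, tested with $(\xi\cdot x)\eta$, gives $\int\eta\,J\cdot\xi=\int\eta\,S'\xi\cdot\nabla u$.
Hence $J=S'\nabla u$ in $D$, and $u=u[A_{S'}+K,g]$.
By uniqueness, the whole sequence converges.
\end{proof}

\subsection{Construction of the solution}
Put $S_0=I$ and $S_{i+1}=S_i'$.
The sequence is increasing, and $\tr S_i\to\infty$, since otherwise the increments of the trace would be bounded below.
Let $\mu_i\to\infty$ be the largest eigenvalue of $S_i$, with unit eigenvector $\xi_i$.
Fix a limit point $\xi$ of $(\xi_i)$, and put $\sigma(x)=\sgn(x\cdot\xi)$.

\begin{lemma}\label{lem_transfer}
Let $K\in C_c^\infty(B_1)$ be skew symmetric, and let $\delta>0$.
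There is a skew symmetric $K'\in C_c^\infty(B_2\setminus\overline B_1)$ with $\norm{\Div K'}_X<\delta$ such that the bounded solution of $\Div((I+K+K')\nabla u)=0$ in $B_2$ with boundary values $\sigma$ satisfies $\norm{u-\sigma}_{L_1(\partial B_1)}<\delta$.
\end{lemma}

\begin{proof}
For small $\gamma>0$ let $D=\{1<\abs x<2,\ \abs{x\cdot\xi}>\gamma\}$.
Choose Lipschitz functions $g_\pm$ with $-1\le g_-\le\sigma\le g_+\le1$ and $g_\pm=\sigma$ where $\abs{x\cdot\xi}\ge\gamma$.
Put $u^i_\pm=u[A_{S_i}+K,g_\pm]$.
Since $\nabla g_\pm=0$ in $D$, testing with $u^i_\pm-g_\pm$ bounds $\int A_{S_i}\nabla u^i_\pm\cdot\nabla u^i_\pm$ independently of $i$.
Consequently
\[
\norm{\xi\cdot\nabla u^i_\pm}_{L_2(D)}\le C\big(\mu_i^{-1/2}+\abs{\xi-\xi_i}\big),
\]
which tends to zero along a subsequence.

If $y\in\partial B_1$ and $\abs{y\cdot\xi}>\gamma$, then the open segment from $y$ to $\partial B_2$ in the direction $\sigma(y)\xi$ lies in $D$.
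Integrating along these segments, and using $\abs{u^i_\pm}\le1$ on the rest of $\partial B_1$, we obtain
\[
\norm{u^i_\pm-\sigma}_{L_1(\partial B_1)}\le C_n\gamma+\gamma^{-1}\norm{\xi\cdot\nabla u^i_\pm}_{L_1(D)}.
\]
We choose $\gamma$, and then $i$, so that the right side is less than $\delta/4$.

Now apply Lemma~\ref{lem_hom} $i$ times, replacing $S_i$ by $S_{i-1}$, then $S_{i-1}$ by $S_{i-2}$, and so on.
Each step adds to $K$ a skew symmetric field in $C_c^\infty(D)$ whose divergence has $X$ norm less than $\delta/i$.
By compactness of the trace operator, we can arrange that each step changes both traces on $\partial B_1$ by less than $\delta/(4i)$ in $L_1$.
Let $K'$ be the sum of the added fields.
Then $u_\pm=u[I+K+K',g_\pm]$ satisfy $\norm{u_\pm-\sigma}_{L_1(\partial B_1)}<\delta/2$, and $u_-\le u\le u_+$ by the maximum principle.
\end{proof}

Let $\varepsilon>0$.
We choose inductively skew symmetric $K_k\in C_c^\infty(B_{2^k}\setminus\overline B_{2^{k-1}})$, $k\ge1$.
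Let $u_k$ be the bounded solution in $B_{2^k}$ with matrix $I+K_1+\dots+K_k$ and boundary values $\sigma$.
In particular $u_0$ is harmonic, and $d=\osc_{B_{1/2}}u_0>0$.

Once $K_1,\ldots,K_k$ are fixed, the Poisson kernel of the corresponding smooth operator in $B_{2^k}$ is bounded on $B_{1/2}\times\partial B_{2^k}$.
The difference $u_{k+1}-u_k$ is the Poisson integral of $u_{k+1}-\sigma$.
By the rescaled Lemma~\ref{lem_transfer}, we can therefore choose $K_{k+1}$ with
\[
\norm{\Div K_{k+1}}_X<2^{-k-1}\varepsilon,\qquad\sup_{B_{1/2}}\,\abs{u_{k+1}-u_k}\le2^{-k-3}d.
\]
The locally finite sum $\vec b=\sum_k\Div K_k$ is smooth and divergence free, and $\norm{\vec b}_X<\varepsilon$.
By interior estimates, a subsequence of $u_k$ converges to a solution $u$ of \eqref{ell_eq} in $\bR^n$ with $\abs u\le1$.
Since $\abs{u-u_0}\le d/4$ in $B_{1/2}$, it is not constant.
\qed

\section{Proof of Theorem \ref{thm_besov}}\label{sec_besov}

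We use the notation of section~\ref{sec_layers}, working in the far part for (a) and (c) and in the near part for (b) and (d).
Let $\eta$ be a fixed smooth function of $s-s_0$ that vanishes for $s\le s_0$ and equals $1$ for $s\ge s_0+1$.
We set $\eta=0$ in the part that is not being used.
The claims about the size of $\vec b$ will follow from Lemma~\ref{lem_shear}(b), (c) once $s_0$ is large.
It remains to choose $W$, $\Theta$, and $\bar u$, and to construct $u$.

\subsection{Case when $n=3$}
We are in the stationary setting, with spherical coordinates $(r,\theta,\varphi)$ and polar angle $\theta\in[0,\pi]$.
Let $h(\theta)=c\,e^{-1/\sin\theta}$, and define $\bar u=U(\theta)$ by $U(0)=-1$ and $U'=h/\sin\theta$.
Here $c>0$ is chosen so that $U(\pi)=1$.
The function $\bar u$ is smooth in $\bR^3\setminus\{0\}$.
Put
\[
W_0=e_\theta-\frac{2h'}{h}\,e_r=e_\theta-\frac{2\cos\theta}{\sin^2\theta}\,e_r.
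\]
Then
\[
(I+W_0\otimes W_0)\nabla\bar u=\frac{2}{r\sin\theta}\,(h\,e_\theta-h'e_r).
\]
This field is smooth in $\bR^3\setminus\{0\}$, and its divergence is $2(h'-h')/(r^2\sin\theta)=0$.

Let $\chi_0:\bR\to[0,1]$ be smooth, with $\chi_0=0$ on $(-\infty,\frac12]$ and $\chi_0=1$ on $[1,\infty)$.
We set
\[
\chi=\chi_0(4\log s\,\sin\theta),\qquad W=\eta\chi W_0,\qquad\Theta=\varphi.
\]
Clearly $W\cdot\nabla\Theta=0$.
On $\supp W$ we have $\sin\theta\ge1/(8\log s)$, so the tameness assumptions of Lemma~\ref{lem_shear} hold.
Where $\eta=1$, we have $\bar P\bar u=\Div F_0$ with $F_0=(1-\chi^2)(W_0\cdot\nabla\bar u)W_0$, and
\[
r\abs{F_0}\le C\sup_{y\ge4\log s}y^3e^{-y}\le Cs^{-3}.
\]
We absorb $F_0$ into $F$.
In the chosen part of $\{s>s_0+1\}$, Lemma~\ref{lem_shear} then gives
\begin{equation}\label{eq_resid}
-\Delta w+\vec b\cdot\nabla w=f+\Div F,\qquad\abs{w-\bar u}+r^2\abs f+r\abs F\le Cs^{-3}.
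\end{equation}
Let $f_k$ and $F_k$ be the restrictions of $f$ and $F$ to the shell $\{k\le s<k+1\}$, and let $r_k$ be its outer radius.
Consider any bounded open set on which $\vec b$ is bounded.
By Lemma~\ref{lem_max}(a), the solution $v_k$ with right side $f_k+\Div F_k$ and zero boundary values satisfies
\begin{equation}\label{eq_vk}
\norm{v_k}_{L_\infty}+r_k^{-1/2}\norm{\nabla v_k}_{L_2}\le Ck^{-3}.
\end{equation}

\subsubsection{The Liouville property}
In the far case, we cut off $w$ smoothly near the origin, and $f$ and $F$ smoothly near $\{s=s_0+1\}$.
The equation in \eqref{eq_resid} then holds in $\bR^3$ with an additional term $f_0\in C_c^\infty$ on the right.
Let $v_0$ be the solution corresponding to $f_0$.
In $B_\rho$, the function $u_\rho=w-v_0-\sum_kv_k$ solves \eqref{ell_eq} and is bounded uniformly in $\rho$.
A subsequence converges locally uniformly, as $\rho\to\infty$, to a bounded solution $u$ in $\bR^3$.

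By \eqref{eq_vk} and the Sobolev inequality, each $v_k$, including $v_0$, is bounded in $L_6$ uniformly in $\rho$.
Hence, for every large $k_1$, the difference $u-w$ is the sum of a function in $L_6(\bR^3)$ and a function bounded by $C\sum_{k\ge k_1}k^{-3}$.
Since $w-\bar u\to0$ at infinity, the mean of $\abs{u-\bar u}$ over $B_\rho$ tends to zero as $\rho\to\infty$.
But $\bar u$ is nonconstant and homogeneous of degree zero, so $u$ is not constant.
This proves (a).

\subsubsection{Loss of continuity}
In the near case, let $B$ be the ball of radius $e^{-s_0-1}$.
We solve for the $v_k$ in $B\setminus\overline B_\rho$ and put $u_\rho=w-\sum_kv_k$.
By \eqref{eq_resid} and \eqref{eq_vk}, $\abs{u_\rho-\bar u}\le Cs_0^{-2}\le\frac14$ for large $s_0$.
Since $\abs{\nabla w}\le Cs/r$ and $s/r\in L_2(B)$, the gradients $\nabla u_\rho$ are bounded in $L_2$.
Letting $\rho\to0$, we obtain a smooth solution $u$ in $B\setminus\{0\}$ with $\nabla u\in L_2$ and $\abs{u-\bar u}\le\frac14$.
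It has no limit at the origin, because $\bar u=\pm1$ on the two halves of the axis.

The drift has compact support and satisfies $\abs{\vec b}\le r^{-1-o(1)}$, so it lies in $L_p$ for all $p<3$, and in particular in $L_2$.
Cutting off test functions near the origin shows that $u\in W^1_2(B)$, and that $\vec b=\Div K$, $\Div\vec b=0$, and \eqref{ell_eq} hold in the sense of distributions in all of $B$.
Rescaling $B$ to $B_1$ proves (b).

\subsection{Case when $n=2$}
We are in the evolutionary setting, and $o(1)$ refers to $s\to\infty$.
Put
\[
\rho(t)=R\log s,\qquad x_0(t)=3\rho(t)e_1,\qquad V=3\dot\rho.
\]
Then $\dot\rho=-(\frac12+o(1))\rho/R^2$ and $\abs{\ddot\rho}\le C\rho/R^4$.
Let $(r,\theta)$ be the polar coordinates of $x-x_0(t)$.
Fix $\chi\in C_c^\infty((\frac18,2))$ with $\chi=1$ on $[\frac16,\frac32]$, and set
\[
W=\eta\,\chi(r/\rho)\,Vr\,e_\theta,\qquad\Theta=r/R.
\]
Thus $W$ is tangent to the circles around the moving point $x_0(t)$.

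\subsubsection{An approximate subsolution}
Consider the region where $s\ge s_0+1$ and $\rho/6\le r\le3\rho/2$.
There $\bar P=\partial_t-\Delta-V^2\partial_\theta^2$, where $\partial_t$ is taken at fixed $x$, so that $\partial_tr=-V\cos\theta$ and $\partial_t\theta=V\sin\theta/r$.
For $\zeta=r+V^{-1}\cos\theta$, the two terms of size $V$ in $\bar P\zeta$ cancel, and
\[
\bar P\zeta=-\frac{\dot V}{V^2}\cos\theta-\frac{1+\sin^2\theta}{r}+\frac{\cos\theta}{Vr^2}=O(1/\rho).
\]
Since $\abs V r\ge c(\log s)^2$, we also have
\[
\abs{\nabla\zeta}^2+(W\cdot\nabla\zeta)^2=1+\frac{\sin^2\theta}{V^2r^2}+\sin^2\theta\le3.
\]
Let $\tau=\zeta/\rho$.
Then $\tau=r/\rho+o(1)$ and $\bar P\tau=(\frac12\tau+o(1))R^{-2}$.
Put $M=(\log s)^2/40$ and $z=e^{M(\tau-1)}$.
Since $\dot M=o(M/R^2)$ and $3M/\rho^2=3/(40R^2)$, we find that
\begin{equation}\label{eq_super}
\bar Pz\ge\frac{Mz}{R^2}\Big(\frac\tau2-\frac3{40}-o(1)\Big)\ge0\qquad\text{where }\tau\ge\tfrac14,
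\end{equation}
provided that $s_0$ is large.

Fix a smooth, convex, nonincreasing function $\Phi$ with $\Phi(0)=1$ and $\Phi=0$ on $[1,\infty)$.
Fix a smooth $\psi:\bR\to[0,1]$ with $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$.
Define
\[
\bar u=\Phi(\psi(\tau)z)\quad\text{for }r>\rho/6,\qquad\bar u=1\quad\text{for }r\le\rho/6.
\]
Then $\bar u$ is smooth, $0\le\bar u\le1$, and $\bar u=0$ for $r\ge3\rho/2$.
On the support of $\nabla\bar u$ we have $z\le1$, so the assumptions of Lemma~\ref{lem_shear} hold.

By convexity, $\bar P\bar u\le\Phi'(\psi z)\,\bar P(\psi z)$.
Where $\tau\ge\frac12$ this is nonpositive by \eqref{eq_super}.
Where $\tau\le\frac12$ it is at most $CR^{-2}(\log s)^Ce^{-M/2}\le CR^{-2}s^{-3}$.
We absorb this term into $f$.
For $s\ge s_0+1$, Lemma~\ref{lem_shear} then gives
\begin{equation}\label{eq_sub}
Pw\le f+\Div F,\qquad\abs{w-\bar u}+R^2\abs f+R\abs F\le Cs^{-3},
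\end{equation}
with $f$ and $F$ supported in $\{\abs x\le5\rho\}$.
Moreover, $w=1$ near $x_0(t)$, and $w=0$ for $r\ge3\rho/2$.

\subsubsection{Comparison}
Replace $K(t,x)$ by $K(t,x)+K(t,-x)$.
The added field vanishes near the support of $w$, so \eqref{eq_sub} still holds.
The operator $P$ is now invariant under $x\mapsto-x$.

Let $[T,T']$ be a compact time interval in the chosen part of $\{s\ge s_0+1\}$.
Let $v$ solve $Pv=f+\Div F$ with $v(T,\cdot)=0$.
We split the right side over the time intervals $\{k\le s<k+1\}$.
To each piece we apply Lemma~\ref{lem_max}(b) with a radius comparable to $R\log k$.
For large $s_0$ this gives
\[
\abs v\le C\sum_{k>s_0}(\log k)^2k^{-3}\le\tfrac1{10},
\]
and we may also assume that $\abs{w-\bar u}\le\frac1{10}$.

Let $u$ be the solution of $Pu=0$ with $u(T,\cdot)=\bar u(T,\cdot)$, so that $0\le u\le1$.
The two functions
\[
(w-v)(t,x)-u(t,x)\qquad\text{and}\qquad(w-v)(t,-x)+u(t,x)
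\]
are subsolutions in the energy class.
At time $T$ the first is at most $\frac1{10}$.
The second is at most $\frac{11}{10}$, because $\bar u(T,x)$ and $\bar u(T,-x)$ have disjoint supports.
The weak maximum principle yields
\begin{equation}\label{eq_gap}
u(t,x_0(t))\ge\tfrac45,\qquad u(t,-x_0(t))\le\tfrac15\qquad(T\le t\le T').
\end{equation}

In the far case we fix $T'$ and let $T\to-\infty$.
A subsequence converges locally uniformly to a bounded solution in $(-\infty,T')\times\bR^2$ that satisfies \eqref{eq_gap}.
A translation in time proves (c).
In the near case we fix $T$ and let $T'\to0$.
Since $x_0(t)\to0$, \eqref{eq_gap} shows that $u$ has no limit at $(0,0)$.
Rescaling to $T=-1$ proves (d).
\qed

\section{Proof of Theorem \ref{thm_plane}}\label{sec_plane}

Let $u$ be a bounded solution in $(-\infty,0)\times\bR^2$.

\subsection{Reduction to the stationary equation}
This step is a variant of a standard argument; compare \cite{KNSS}.
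Fix $h>0$, and let $v(t,x)=u(t,x)-u(t-h,x)$ and $\mu=\sup v$.
Then $\mu-v$ is a nonnegative solution.
Since $\vec b$ is bounded, the parabolic Harnack inequality \cite{Aronson68} gives
\[
(\mu-v)(t-jh,x)\le C_j\,(\mu-v)(t,x)\qquad(j\ge1),
\]
with $C_j$ independent of $(t,x)$.
For every $J$, the sum $\sum_{j=0}^{J-1}v(t-jh,x)$ is at most $2\sup\abs u$, and it tends to $J\mu$ along a maximizing sequence for $v$.
Hence $\mu\le0$.
The same holds for $-v$, so $u$ is independent of $t$.

\subsection{Growth of the stream function}
Write $\vec b=\nabla^\perp H$.
The assumptions give $\norm{\Delta_jH}_{L_\infty}\le C\min(1,2^{-j})$.
For $k\ge1$ there is a constant $c_k$ such that
\[
H-c_k=\sum_{j<-k}\big(\Delta_jH-\Delta_jH(0)\big)+\sum_{-k\le j\le0}\Delta_jH+\sum_{j>0}\Delta_jH.
\]
The first and last sums are bounded on $B_{2^k}$ independently of $k$.
Take a Schwartz function $\phi$ with $\phi\ge1$ on $B_1$ and $\supp\hat\phi\subset B_{1/4}$.
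The functions $\phi(2^{-k}\cdot)\Delta_jH$, $-k\le j\le0$, have $L_2$ norms at most $C2^k$, and their Fourier supports have bounded overlap.
Therefore
\begin{equation}\label{eq_stream}
\int_{B_{2^k}}\abs{H-c_k}^2\le Ck\,4^k.
\end{equation}

\subsection{Energy estimate}
Let $E_k=\int_{B_{2^k}}\abs{\nabla u}^2$.
Take $\eta\in C_c^\infty(B_{2^{k+1}})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2^k}$, and $\abs{\nabla\eta}\le C2^{-k}$.
Testing \eqref{ell_eq} with $\eta^2u$ and using \eqref{eq_stream}, we get
\[
\int\eta^2\abs{\nabla u}^2\le C\int(1+\abs{H-c_{k+1}})\,\eta\abs{\nabla u}\abs{\nabla\eta}\le C\sqrt k\,\norm{\eta\nabla u}_{L_2(B_{2^{k+1}}\setminus B_{2^k})}.
\]
Hence $E_k\le Ck$ and $E_k^2\le Ck(E_{k+1}-E_k)$.
Suppose that $E_{k_0}>0$ for some $k_0\ge1$.
For $k\ge k_0$ we then have
\[
\frac1{E_k}-\frac1{E_{k+1}}\ge\frac ck.
\]
Indeed, this follows from the first bound when $E_{k+1}\ge2E_k$, and from the second otherwise.
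Summation over $k$ gives a contradiction, so $u$ is constant.
\qed

\section{Proof of Lemma \ref{lem_shear}}\label{sec_shear}

Put $\xi=\nabla\Theta/\abs{\nabla\Theta}^2$, so that $\xi/R$ is tame.
For a smooth function $a$ and an integer $\lambda\ge1$,
\begin{equation}\label{eq_osc}
a\cos(\lambda\Theta)=\Div\big(\lambda^{-1}a\sin(\lambda\Theta)\,\xi\big)-\lambda^{-1}\sin(\lambda\Theta)\Div(a\xi).
\end{equation}

\subsection{The equation for $w$}
Write $G=\sum_j\alpha_j\cos(2^j\Theta)$, $p=W\cdot\nabla\bar u$, and $\beta=p/\abs{\nabla\Theta}$.
Then $\beta$ is tame, $\abs G\le CN^{1/2}$, and
\[
\nabla w=\nabla\bar u+Gp\,\nu+Z,\qquad Z=\sum_j2^{-j}\sin(2^j\Theta)\nabla(\alpha_j\beta).
\]
This gives $\abs K\le Cs$ and the bounds for $w-\bar u$ and its gradient.
Since $W\cdot\nu=0$,
\[
K(\nabla\bar u+Gp\,\nu)=G(\nu\cdot\nabla\bar u)W+G^2pW-Gp\,\nu.
\]
The terms $Gp\,\nu$ cancel in the flux, and we obtain
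\[
(I+K)\nabla w=(I+W\otimes W)\nabla\bar u+YW+(I+K)Z,\qquad Y=G\,\nu\cdot\nabla\bar u+(G^2-1)p.
\]
Because $\sum_j\alpha_j^2=2$, we have
\[
G^2-1=\frac12\sum_j\alpha_j^2\cos(2^{j+1}\Theta)+\sum_{i<j}\alpha_i\alpha_j\big(\cos((2^j+2^i)\Theta)+\cos((2^j-2^i)\Theta)\big).
\]
Thus, at each point, $Y$ is a sum of at most $CN^2$ terms $c\cos(\lambda\Theta)$ with $\lambda\ge2^N$ and $Rc$ tame.
The orthogonality $W\cdot\nabla\Theta=0$ gives
\[
\Div(c\cos(\lambda\Theta)W)=\cos(\lambda\Theta)\Div(cW),
\]
so no factor $\lambda$ appears.
Finally,
\[
\partial_t(w-\bar u)=\sum_j\alpha_j\beta\,\partial_t\Theta\cos(2^j\Theta)+\sum_j2^{-j}\sin(2^j\Theta)\,\partial_t(\alpha_j\beta).
\]
Altogether,
\[
Pw-\bar P\bar u=\sum a\cos(\lambda\Theta)+\sum_j2^{-j}\sin(2^j\Theta)\,\partial_t(\alpha_j\beta)-\Div((I+K)Z).
\]
At each point the first sum has at most $CN^2$ terms, with $\lambda\ge2^N$ and $R^2a$ tame.
We apply \eqref{eq_osc} to each of them.
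The result has the form $f+\Div F$, with the stated supports and with
\[
R^2\abs f+R\abs F\le Cs^32^{-N}\le Cs^{-3}.
\]
This proves (a).

Each application of $R\nabla$ or $R^2\partial_t$ to a term of $K$ costs at most a factor $C4^N(\log s)^C$.
Since $N=o(s)$, (b) follows.

\subsection{The Besov norm}
Fix $t$.
Let $\phi_k=\phi(2^{-k}R)$, $k\in\mathbb Z$, be a smooth partition of unity with $\phi_k$ supported in $\{2^{k-1}\le R\le2^{k+1}\}$.
Let $K_j$ be the $j$th term of $K$.
We group the terms by their frequency in $x$:
\[
K=\sum_{l\in\mathbb Z}K^{[l]},\qquad K^{[l]}=\sum_k\phi_kK_{k+l}.
\]
The series converges in the sense of tempered distributions, because $\sum_j\abs{K_j}\le Cs$.

On the support of $\phi_kK_{k+l}$ we have $\abs k=s/\log2+O(1)$ and $0<k+l<2N$.
Hence $s\le\abs l\le2s$ there, if $s_0$ is large.
Put $\epsilon_l=C\abs l^{-1/2}(\log\abs l)^C$ for $\abs l\ge s_0$, with $C$ large, and $\epsilon_l=0$ otherwise.
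Each entry of $\phi_kK_{k+l}$ has the form $a\cos(2^{k+l}\Theta)$ with $N^{1/2}a$ tame, and at most three values of $k$ contribute at any point.
Differentiation gives
\[
\abs{\nabla K^{[l]}}\le\epsilon_l2^l.
\]
By \eqref{eq_osc} and the bound $\abs x\le5R\log s$, each entry of $K^{[l]}$ can also be written as $\Div H+E$, where
\[
\abs H\le\epsilon_l2^{-l},\qquad\abs E\le\epsilon_l2^{-l}\abs x^{-1}.
\]
Since $n\ge2$, the convolution of $\abs x^{-1}$ with the modulus of the kernel of $\Delta_m\nabla$ is at most $C4^m$.
Using the gradient bound for $m\ge l$ and the decomposition for $m<l$, we obtain
\[
2^{-m}\norm{\Delta_m\nabla K^{[l]}}_{L_\infty}\le C\epsilon_l\,2^{-\abs{m-l}}.
\]
The logarithmic bound on $K$ ensures that $\vec b=\sum_m\Delta_m\vec b$.
By Young's inequality for sequences, we conclude that for $q>2$,
\[
\norm{\vec b(t,\cdot)}_{\dot B^{-1}_{\infty,q}}\le C\norm{(\epsilon_l)}_{\ell^q}\le C_q\,s_0^{1/q-1/2}(\log s_0)^C.
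\]
This proves (c).
\qed

\begin{thebibliography}{99}

\bibitem{AD}
Albritton, D.; Dong, H.
\textit{Regularity properties of passive scalars with rough divergence-free drifts}.
arXiv:2107.12511.

\bibitem{ABK}
Armstrong, S.; Bou-Rabee, A.; Kuusi, T.
\textit{Superdiffusion and anomalous regularization in self-similar random incompressible flows}.
arXiv:2601.22142.

\bibitem{AV}
Armstrong, S.; Vicol, V.
\textit{Anomalous diffusion by fractal homogenization}.
arXiv:2305.05048.

\bibitem{Aronson68}
Aronson, D. G.
\textit{Non-negative solutions of linear parabolic equations}.
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{22} (1968), 607--694.

\bibitem{AM}
Avellaneda, M.; Majda, A. J.
\textit{Mathematical models with exact renormalization for turbulent transport}.
Comm. Math. Phys. \textbf{131} (1990), 381--429.

\bibitem{BCD}
Bahouri, H.; Chemin, J.-Y.; Danchin, R.
\textit{Fourier analysis and nonlinear partial differential equations}.
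Springer, Heidelberg, 2011.

\bibitem{BSW}
Burczak, J.; Sz\'ekelyhidi, L., Jr.; Wu, B.
\textit{Scalar anomalous dissipation and optimal regularity via iterated homogenization}.
arXiv:2604.13912.

\bibitem{DeGiorgi}
De Giorgi, E.
\textit{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}.
Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{DK18}
Dong, H.; Kim, S.
\textit{Fundamental solutions for second-order parabolic systems with drift terms}.
Proc. Amer. Math. Soc. \textbf{146} (2018), 3019--3029.

\bibitem{FS86}
Fabes, E. B.; Stroock, D. W.
\textit{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}.
Arch. Rational Mech. Anal. \textbf{96} (1986), 327--338.

\bibitem{FP}
Fannjiang, A.; Papanicolaou, G.
\textit{Convection enhanced diffusion for periodic flows}.
SIAM J. Appl. Math. \textbf{54} (1994), 333--408.

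\bibitem{FV}
Friedlander, S.; Vicol, V.
\textit{Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics}.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 283--301.

\bibitem{Guerra}
Guerra, A.
\textit{On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory}.
arXiv:2606.28244.

\bibitem{KX}
Kim, S.; Xu, L.
\textit{Green's function for second order parabolic equations with singular lower order coefficients}.
arXiv preprint, September 2020.

\bibitem{KNSS}
Koch, G.; Nadirashvili, N.; Seregin, G.; \v{S}ver\'ak, V.
\textit{Liouville theorems for the Navier--Stokes equations and applications}.
Acta Math. \textbf{203} (2009), 83--105.

\bibitem{KT01}
Koch, H.; Tataru, D.
\textit{Well-posedness for the Navier--Stokes equations}.
Adv. Math. \textbf{157} (2001), 22--35.

\bibitem{LSU}
Lady\v{z}enskaja, O. A.; Solonnikov, V. A.; Ural'ceva, N. N.
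\textit{Linear and quasilinear equations of parabolic type}.
American Mathematical Society, Providence, RI, 1968.

\bibitem{MV}
Maz'ya, V. G.; Verbitsky, I. E.
\textit{Form boundedness of the general second-order differential operator}.
Comm. Pure Appl. Math. \textbf{59} (2006), 1286--1329.

\bibitem{Moser}
Moser, J.
\textit{A Harnack inequality for parabolic differential equations}.
Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{MT}
Murat, F.; Tartar, L.
\textit{$H$-convergence}.
Topics in the mathematical modelling of composite materials, 21--43, Birkh\"auser, Boston, 1997.

\bibitem{Nash}
Nash, J.
\textit{Continuity of solutions of parabolic and elliptic equations}.
Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{NU12}
Nazarov, A. I.; Ural'tseva, N. N.
\textit{The Harnack inequality and related properties of solutions of elliptic and parabolic equations with divergence-free lower-order coefficients}.
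St. Petersburg Math. J. \textbf{23} (2012), 93--115.

\bibitem{Osada}
Osada, H.
\textit{Diffusion processes with generators of generalized divergence form}.
J. Math. Kyoto Univ. \textbf{27} (1987), 597--619.

\bibitem{QX}
Qian, Z.; Xi, G.
\textit{Parabolic equations with singular divergence-free drift vector fields}.
J. Lond. Math. Soc. (2) \textbf{100} (2019), 17--40.

\bibitem{SSSZ}
Seregin, G.; Silvestre, L.; \v{S}ver\'ak, V.; Zlato\v{s}, A.
\textit{On divergence-free drifts}.
J. Differential Equations \textbf{252} (2012), 505--540.

\bibitem{SVZ}
Silvestre, L.; Vicol, V.; Zlato\v{s}, A.
\textit{On the loss of continuity for super-critical drift-diffusion equations}.
Arch. Ration. Mech. Anal. \textbf{207} (2013), 845--877.

\bibitem{Sta}
Stampacchia, G.
\textit{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}.
Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

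\bibitem{Wu}
Wu, B.
\textit{On supercritical divergence-free drifts}.
J. Differential Equations \textbf{407} (2024), 459--482.

\end{thebibliography}
\end{document}
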